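\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_2}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\bin}{bin}
\DeclareMathOperator{\PM}{pm}

\title{The Computational Complexity of\\ Reed--Muller Weight Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weight distribution of the binary \emph{Reed--Muller code} $\RM(r,m)$ has been known in closed form for $r\le 2$ since 1970. No formula is known for any larger order, and $\RM(3,m)$ has been enumerated only for $m\le 11$. We show that, for every fixed $r\ge 3$, computing the number of codewords of a given weight is \#P-hard. A formula that can be evaluated in time polynomial in $m$ exists if and only if $\mathrm{FP}=\#\mathrm{P}$. Hardness already holds for weights below four times the minimum distance, and the constant four cannot be lowered unless the polynomial hierarchy collapses.
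\end{abstract}

\section{Introduction}

The \emph{weight distribution} of a linear code records how many codewords there are of each Hamming weight. It determines the probability of undetected error on the binary symmetric channel and underlies the standard bounds on decoding error.

Among the oldest codes whose weight distribution is unknown are the \emph{Reed--Muller codes}. The code $\RM(r,m)$ consists of the value tables of all polynomials of degree at most $r$ in $m$ variables over $\F_2$, and its minimum distance is $d_{\min}=2^{m-r}$. Let $A_r(m,w)$ denote the number of its codewords of weight $w$. The case $r\le 1$ is trivial, and \citet{SlBe70} found a formula for $A_2(m,w)$. Doing the same for $r\ge3$ is a long-standing open problem \citep[see, e.g.,][]{MaSl77,ASY21}.

Progress has come in three forms. First, there are exact results for weights below $2d_{\min}$ \citep{KaTo70} and below $2.5d_{\min}$ \citep{KTA76}. Second, there are asymptotic estimates for the number of codewords up to a given weight \citep[e.g.,][]{KLP12}. Third, individual codes have been enumerated by computer, most recently $\RM(4,9)$ by \citet{MaBo25} and $\RM(3,11)$ by \citet{KGP26}. The latter computation took about 65 CPU-years.

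In this paper, we ask whether a general formula can exist at all. In the spirit of \citet{Wilf82}, we require that a formula be efficient to evaluate. For fixed $r$, the weight $w$ has at most $m+1$ bits and the answer has $O(m^r)$ bits, so the natural requirement is time polynomial in~$m$.\footnote{In terms of the block length $2^m$, exhaustive search takes quasi-polynomial time, so \#P-hardness is not to be expected on that scale.} The formulas of Sloane and Berlekamp and of Kasami and Tokura meet this requirement.

Two related hardness results are known. Weight enumerators of arbitrary linear codes are hard to compute \citep[see, e.g.,][]{Vyal03}, and computing the weight of a given cubic polynomial is \#P-complete \citep{EhKa90}. Both results encode a hard instance in a generator matrix or a polynomial that is part of the input. Neither applies to $A_r(m,w)$, where the input consists of two numbers and the count ranges over all polynomials.

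We show that computing $A_r(m,w)$ is \#P-hard for \emph{every} fixed $r\ge3$. Hence, unless $\mathrm{FP}=\#\mathrm{P}$, the orders solved in 1970 are the only fixed orders with an efficient formula. We also locate the weight at which this hardness begins. It holds for $w<4d_{\min}$, whereas for every $\varepsilon>0$ the restriction to $w\le(4-\varepsilon)d_{\min}$ has circuits of polynomial size.

\section{Preliminaries}

Let $K$ be a finite field of characteristic two. Every function $f\colon\F_2^m\to K$ is given by a unique multilinear polynomial with coefficients in $K$, whose degree is the \emph{degree} of $f$. A \emph{flat} is a coset of a subspace. Degree is invariant under affine changes of coordinates, so it is defined for functions on any flat or $\F_2$-vector space. A tuple of functions has degree at most $d$ if all its entries do.

A function with values in $\F_2$ is \emph{Boolean}. Its \emph{weight} $\wt(f)$ is the size of its support, its \emph{density} $\delta(f)$ is its weight divided by the size of the domain, and its \emph{bias} is the mean of $(-1)^f$, which equals $1-2\delta(f)$. The \emph{derivative} of $f$ in direction $v$ is $\Delta_vf(x)=f(x+v)+f(x)$. Taking a derivative lowers the degree, and $f$ has degree less than $d$ if and only if all its $d$-fold derivatives vanish.

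Thus $A_r(m,w)$ is the number of Boolean functions on $\F_2^m$ of degree at most $r$ and weight~$w$. Throughout, $r$ is a constant, $m$ is given in unary, and $w$ is given in binary. Hardness refers to polynomial-time Turing reductions. We call the weight $4d_{\min}$, which corresponds to density $2^{2-r}$, the \emph{threshold}.

We use two classical facts and a structure theorem for cubic polynomials.

\begin{lemma}[{\citealp[Chapters 13 and 15]{MaSl77}}]\label{lem:classical}
\leavevmode
\begin{itemize}
\item[(i)] A nonzero Boolean function of degree at most $d$ has density at least $2^{-d}$. If equality holds, its support is a flat of codimension $d$.
\item[(ii)] A Boolean function of degree at most two in $n$ variables has weight $2^{n-1}$ or $2^{n-1}\pm2^{n-1-j}$ for an integer $0\le j\le n/2$. In particular, at most $n+3$ weights occur.
\end{itemize}
\end{lemma}

Composing with an $\F_2$-linear form on $K$ shows that a nonzero $K$-valued function of degree at most $d$ is also nonzero on at least a $2^{-d}$ fraction of its domain.

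\begin{lemma}[{\citealp[Theorem 1]{HaSh10}}]\label{lem:cubic}
A cubic Boolean function with bias at least $\varepsilon>0$ can be written as $\sum_{j=1}^{c_1}\lambda_jQ_j+g(\lambda'_1,\dots,\lambda'_{c_2})$, where the $\lambda_j$ and $\lambda'_j$ have degree at most one, the $Q_j$ have degree at most two, $g$ is a Boolean function, and $c_1,c_2$ are bounded in terms of $\varepsilon$ alone.
\end{lemma}

\section{Weights Below the Threshold}

We first show that only few weights occur in the range $w\le(4-\varepsilon)d_{\min}$. The reason is that every codeword in this range consists of a bounded number of quadratic pieces.

\begin{lemma}\label{lem:pieces}
For all $r\ge3$ and $0<\varepsilon<1$ there is a constant $C(r,\varepsilon)$ with the following property. If a Boolean function $f$ has degree at most $r$ and $\delta(f)\le(1-\varepsilon)2^{2-r}$, then $f$ has degree at most two on every coset of some subspace of codimension at most $C(r,\varepsilon)$.
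\end{lemma}

\begin{proof}
We use induction on $r$, and ``bounded'' means bounded in terms of $r$ and $\varepsilon$. For $r=3$, apply Lemma~\ref{lem:cubic} and take the cosets on which all $\lambda_j$ and $\lambda'_j$ are constant. Now let $r\ge4$ and $C=C(r-1,\varepsilon)$.

We first show that $f$ is constant on a flat of bounded codimension. If $f$ is not constant, choose $v$ with $g=\Delta_vf\ne0$. Then $g$ has degree at most $r-1$ and $\delta(g)\le2\delta(f)\le(1-\varepsilon)2^{3-r}$. By induction, there is a flat $F_0$ of codimension at most $C$ on which $g$ is nonzero and has degree at most two.

There is a flat $F\subseteq F_0$ of codimension at most one in $F_0$ on which $g$ has density at least $1/2$. If $g$ is constant on $F_0$, take $F=F_0$. Otherwise, take the support of a nonzero derivative $\Delta_u(g|_{F_0})$. This derivative is affine, and translation by $u$ preserves its support and exchanges the zeros and ones of $g$ there.

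It follows that $f$ has density at least $1/4\ge\delta(f)+\varepsilon/4$ on $F$ or on $F+v$. The densities of $f$ on the at most $2^{C+1}$ translates of $F$ average to $\delta(f)$, so one of them is at most $\delta(f)-\varepsilon2^{-C-3}$. Restrict $f$ to this translate and repeat. As densities are nonnegative, we reach a flat on which $f$ is constant after a bounded number of steps.

Together with the induction hypothesis, this gives the following statement for $3\le d\le r$ and every $\varepsilon$.
\begin{quote}
$(\ast)$\ A Boolean function of degree at most $d$ and density at most $(1-\varepsilon)2^{2-d}$ has degree less than $d$ on some flat of bounded codimension.
\end{quote}

Now suppose that $3\le d\le r$ and that $f$ has degree at most $d$ on every coset of a subspace $H$ of bounded codimension. For $d=r$, this holds with $H$ the whole space. Call a coset \emph{light} if $f$ has density at most $(1-\varepsilon/2)2^{2-d}$ on it. By Markov's inequality, the fraction of cosets that are not light is less than $2^{d-r}$. Using $(\ast)$ with $\varepsilon/2$, choose in each light coset a flat of bounded codimension on which $f$ has degree less than $d$. The intersection $H'\subseteq H$ of the direction spaces of these flats has bounded codimension.

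For $v_1,\dots,v_d\in H'$, the function $\Delta_{v_1}\cdots\Delta_{v_d}f$ is constant on each coset of $H$ and vanishes on the chosen flats. It therefore vanishes on all light cosets and has density less than $2^{d-r}$. Since its degree is at most $r-d$, it is zero by Lemma~\ref{lem:classical}. Thus $f$ has degree at most $d-1$ on every coset of $H'$. Applying this step for $d=r,r-1,\dots,3$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:below}
For fixed $r\ge3$ and $0<\varepsilon<4$, the restriction of $A_r(m,w)$ to $w\le(4-\varepsilon)2^{m-r}$ is computable by circuits of size polynomial in $m$. In particular, it is not \#P-hard unless the polynomial hierarchy collapses.
\end{theorem}

\begin{proof}
Let $C=C(r,\varepsilon/4)$ and $m>C$. By shrinking the subspace in Lemma~\ref{lem:pieces}, we may assume that its codimension is exactly $C$. Every weight in the given range is then a sum of $2^C$ weights of $\RM(2,m-C)$. By Lemma~\ref{lem:classical}, there are at most $(m+3)^{2^C}$ such sums. A circuit can store each of them together with the $O(m^r)$ bits of $A_r(m,w)$. If the restricted problem were \#P-hard, NP would have circuits of polynomial size, which collapses the polynomial hierarchy \citep{KaLi80}.
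\end{proof}

These circuits are non-uniform, so Theorem~\ref{thm:below} does not provide a polynomial-time algorithm.

\section{Weights Near the Threshold}

We now show that the problem becomes \#P-hard as $w$ approaches $4d_{\min}$. Modulo a prime $p$, the number of codewords of weight $w$ equals the number of those that are fixed by a given $p$-group of automorphisms. \citet{MLM72} used congruences of this kind to study quadratic residue codes. We choose a group whose fixed codewords of small weight can be described completely. The digits of $w$ then prescribe the weights of a much smaller code, and these weights can encode a graph.

The smaller codes are counted as follows. Call $(k,b,S)$ a \emph{specification} if $k\ge3$ and $b\ge1$ are integers and $S\subseteq\{0,\dots,2b-1\}$ satisfies $0\in S$ and $|S|=2^k$. Let $q$ be a power of two, and write $|z|$ for the number of nonzero entries of $z\in\F_q^b$. We let $B_q(k,b,S)$ denote the number of $\F_2$-linear maps $a\colon\F_2^k\to\F_q^b$ with
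\[
\{\,|a(y)| : y\in\F_2^k\,\}=S.
\]
Note that the $2^k$ weights $|a(y)|$ of such a map are pairwise distinct.

Fix $r\ge3$, a specification $(k,b,S)$, and a prime $p$ with
\begin{equation}\label{eq:p}
p\equiv3\pmod 8\qquad\text{and}\qquad p\ge r^22^r(k+1).
\end{equation}
Since $2$ is a quadratic non-residue modulo $p$, its multiplicative order is an even number $2h$. Hence $q=2^h$ satisfies $q\equiv-1\pmod p$. Put
\[
K=\F_{q^2},\qquad J=\{1,\dots,b\}\times\Z/p\Z,\qquad X=K^J,\qquad \ell=k+r-3,\qquad Y=\F_2^\ell .
\]
We identify $Y\times X$ with $\F_2^m$, where $m=\ell+2hpb$, and write $\Tr$ for the trace from $\F_q$ to $\F_2$.

The field $K$ contains an element $\zeta$ of multiplicative order $p$. Let $P$ be the group of linear maps of $Y\times X$ generated by two kinds of maps, both of which leave $y\in Y$ unchanged:
\begin{itemize}
\item the multiplication of a single coordinate $x_{ij}$ by $\zeta$, and
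\item for a single $i$, the cyclic shift of the coordinates $(x_{ij})_{j\in\Z/p\Z}$.
\end{itemize}
This group has order $p^{(p+1)b}$. It preserves degree and weight.

For $e\in\{0,\dots,q^2-1\}^J$, let $x^e=\prod_{\nu\in J}x_\nu^{e_\nu}$, and let $\|e\|$ be the total number of ones in the binary expansions of the entries of $e$. The following description of the degree is standard.

\begin{lemma}\label{lem:expansion}
Every $f\colon Y\times X\to K$ has a unique expansion $f(y,x)=\sum_ec_e(y)x^e$ with $c_e\colon Y\to K$. It has degree at most $d$ if and only if $\deg c_e+\|e\|\le d$ whenever $c_e\ne0$.
\end{lemma}

\begin{proof}
The functions $x^e\prod_{i\in I}y_i$, where $I\subseteq\{1,\dots,\ell\}$, form a $K$-basis of the space of all functions. Since squaring is $\F_2$-linear, such a function has degree at most $|I|+\|e\|$. The number of pairs $(I,e)$ with $|I|+\|e\|\le d$ is $\sum_{i\le d}\binom mi$. This is the dimension of the space of functions of degree at most $d$, so the corresponding basis functions span that space.
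\end{proof}

The next lemma determines the invariant codewords whose weight is slightly below the threshold or smaller.

\begin{lemma}\label{lem:invariant}
Let $f$ be a $P$-invariant Boolean function of degree at most $r$ with $\delta(f)\le2^{2-r}(1-2^{-k-1})$. Then
\begin{equation}\label{eq:form}
f(y,x)=g(y)+\sum_{i=1}^b\ \sum_{j\in\Z/p\Z}\Tr\bigl(a_i(y)\,x_{ij}^{q+1}\bigr),
\end{equation}
where $g\colon Y\to\F_2$ has degree at most $r$ and $a=(a_1,\dots,a_b)\colon Y\to\F_q^b$ has degree at most $r-2$. Conversely, distinct pairs $(g,a)$ of this kind give distinct $P$-invariant Boolean functions of degree at most $r$.
\end{lemma}

\begin{proof}
Expand $f$ as in Lemma~\ref{lem:expansion}, and say that $e$ \emph{occurs} if $c_e\ne0$. Invariance under the multiplications implies that all entries of an occurring $e$ are divisible by $p$. In particular, every nonzero entry has at least two ones in binary. Invariance under the shifts implies that $c_e$ does not change when $e$ is shifted.

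Let $\eta=(1-2^{-r})^{p/r^2}$. By \eqref{eq:p}, we have $\eta\le\exp(-k-1)<2^{-k-1}$, and therefore
\begin{equation}\label{eq:small}
\delta(f)<2^{2-r}(1-\eta).
\end{equation}

We first show that no occurring exponent involves two coordinates of $X$. Let $t$ be the largest size of $\supp e=\{\nu:e_\nu\ne0\}$ over all occurring $e$, and suppose that $t\ge2$. Choose an occurring $e^*$ whose support $T$ has size $t$. Then $2t\le\|e^*\|\le r$ and $\deg c_{e^*}\le r-2t$. So $c_{e^*}(y)\ne0$ for at least a $2^{2t-r}$ fraction of all $y$. Fix such a $y$.

Choose $x',x''\in X$ and $u\in\F_2^J$ uniformly and independently. Define $x(u)\in X$ by $x(u)_\nu=x'_\nu$ if $u_\nu=0$ and $x(u)_\nu=x''_\nu$ otherwise. Then $x(u)$ is uniformly distributed, and
\[
x(u)_\nu^{e_\nu}=(x'_\nu)^{e_\nu}+u_\nu\bigl((x'_\nu)^{e_\nu}+(x''_\nu)^{e_\nu}\bigr).
\]
For fixed $x'$ and $x''$, the function $\Phi(u)=f(y,x(u))$ thus has degree at most $t$. For a set $T'\subseteq J$ of size $t$, the coefficient of $\prod_{\nu\in T'}u_\nu$ in $\Phi$ is
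\[
D_{T'}(x',x'')=\sum_{e:\ \supp e=T'}c_e(y)\prod_{\nu\in T'}\bigl((x'_\nu)^{e_\nu}+(x''_\nu)^{e_\nu}\bigr).
\]
This is a function of $(x',x'')$ of degree at most $r$ that depends only on the coordinates in $T'$. If $T'$ is one of the shifts $T+s=\{(i,j+s):(i,j)\in T\}$, then $D_{T'}$ is not the zero function, because the expansion of $D_{T'}(0,x'')$ contains the coefficient $c_{e^*}(y)$. Hence $D_{T'}(x',x'')\ne0$ with probability at least $2^{-r}$.

For each $s$, there are at most $t^2$ values $s'$ for which $T+s$ meets $T+s'$. So there are at least $p/r^2$ pairwise disjoint shifts, and their coefficients are independent. Consequently, $\Phi$ is nonzero with probability at least $1-\eta$, and in that case its density is at least $2^{-t}$. Averaging over $y$ gives
\[
\delta(f)\ge2^{2t-r}\cdot2^{-t}(1-\eta)\ge2^{2-r}(1-\eta),
\]
which contradicts \eqref{eq:small}.

We can therefore write $f(y,x)=g(y)+\sum_{i,j}\varphi_i(y,x_{ij})$, where $g(y)=f(y,0)$ and the $\varphi_i\colon Y\times K\to\F_2$ satisfy $\varphi_i(y,0)=0$. Suppose that an exponent with at least three ones in binary occurs in some $\varphi_i$. Its coefficient has degree at most $r-3$, so $\varphi_i(y,\cdot)$ is non-constant for at least a $2^{3-r}$ fraction of all $y$. For these $y$, Lemma~\ref{lem:classical} bounds the absolute value of the bias of $\varphi_i(y,\cdot)$ by $1-2^{1-r}$. Biases of functions in disjoint variables multiply, so the bias of $f(y,\cdot)$ is at most $(1-2^{1-r})^p\le\eta$. This gives $\delta(f)\ge2^{3-r}(1-\eta)/2$, which again contradicts \eqref{eq:small}.

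All exponents in $\varphi_i$ thus have the form $2^s+2^{s'}$ with $0\le s<s'<2h$. Such a number is divisible by $p$ only if $s'-s=h$. Hence
\[
\varphi_i(y,z)=\sum_{s=0}^{h-1}c_{i,s}(y)\,(z^{q+1})^{2^s},\qquad\deg c_{i,s}\le r-2.
\]
Since $z^{q+1}\in\F_q$, the identity $\varphi_i^2=\varphi_i$ yields $c_{i,s+1}=c_{i,s}^2$, with $s$ read modulo $h$. So $a_i=c_{i,0}$ takes values in $\F_q$, and $\varphi_i(y,z)=\Tr(a_i(y)z^{q+1})$.

The converse follows from $\zeta^{q+1}=1$ and Lemma~\ref{lem:expansion}.
\end{proof}

We now encode the set $S$ in a single weight. Let
\begin{equation}\label{eq:w}
\theta=-q^{-p}\qquad\text{and}\qquad w=\frac{|X|}{2}\sum_{s\in S}(1-\theta^s).
\end{equation}
As $|X|=q^{2pb}$ and $\max S<2b$, the number $w$ is a positive integer. The sum in \eqref{eq:w} is at most $2^k-1+\sum_{s\ge1}|\theta|^s\le2^k-\frac12$. Since $2^m=2^{k+r-3}|X|$, we obtain
\begin{equation}\label{eq:wbound}
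w\le2^m\cdot2^{2-r}(1-2^{-k-1})<4\cdot2^{m-r}.
\end{equation}
Let $\gauss{\ell}{k}=\prod_{i=0}^{k-1}(2^{\ell-i}-1)/(2^{k-i}-1)$ denote the number of $k$-dimensional subspaces of $Y$.

\begin{lemma}\label{lem:congruence}
$A_r(m,w)\equiv2^\ell\gauss{\ell}{k}B_q(k,b,S)\pmod p$.
\end{lemma}

\begin{proof}
The $p$-group $P$ acts on the codewords of weight $w$, so $A_r(m,w)$ is congruent modulo $p$ to the number of fixed points. By \eqref{eq:wbound} and Lemma~\ref{lem:invariant}, this is the number of pairs $(g,a)$ for which the function \eqref{eq:form} has weight $w$.

The norm $z\mapsto z^{q+1}$ takes each nonzero value in $\F_q$ exactly $q+1$ times. For $\alpha\in\F_q\setminus\{0\}$, this gives the familiar evaluation
\[
\sum_{z\in K}(-1)^{\Tr(\alpha z^{q+1})}=1-(q+1)=-q .
\]
Each summand of \eqref{eq:form} with $a_i(y)\ne0$ thus has bias $-1/q$ as a function of $x_{ij}$. So $f(y,\cdot)$ has bias $(-1)^{g(y)}\theta^{|a(y)|}$. It follows that $\wt(f)=w$ if and only if $\theta$ is a root of the integer polynomial
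\[
Q(z)=\sum_{y\in Y}\bigl(1-(-1)^{g(y)}z^{|a(y)|}\bigr)-\sum_{s\in S}(1-z^s).
\]
A nonzero integer polynomial with root $\theta$ is non-constant, and its leading coefficient is divisible by $q^p$. But the coefficients of the positive powers of $z$ in $Q$ have absolute value at most $2^\ell+1<q^p$. Hence $\wt(f)=w$ if and only if $Q=0$. Since $Q(1)=2\wt(g)$, this holds if and only if $g=0$ and
\begin{equation}\label{eq:bij}
y\mapsto|a(y)|\ \text{ is a bijection from }Z=\{y\in Y:a(y)\ne0\}\text{ onto }S\setminus\{0\}.
\end{equation}

It remains to count the maps $a$ of degree at most $r-2$ that satisfy \eqref{eq:bij}. Given such a map, let $U$ be the $\F_2$-span of its values and let $d=\dim U$. As $a$ takes $2^k-1$ distinct nonzero values, $d\ge k$. For a nonzero $\F_2$-linear form $\lambda$ on $U$, let $F_\lambda$ be the support of $\lambda\circ a$. This function is nonzero and has degree at most $r-2$, so $|F_\lambda|\ge2^{\ell-r+2}=2^{k-1}$. Every point of $Z$ lies in $F_\lambda$ for exactly $2^{d-1}$ forms $\lambda$. Therefore
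\[
(2^k-1)2^{d-1}=\sum_{\lambda\ne0}|F_\lambda|\ge(2^d-1)2^{k-1},
\]
which forces $d=k$. Thus $a$ maps $Z$ bijectively onto $U\setminus\{0\}$, and for any $j\ge1$ independent forms the sets $F_\lambda$ have exactly $2^{k-j}$ points in common. In particular, each $F_\lambda$ is a flat of dimension $k-1$ by Lemma~\ref{lem:classical}.

Fix independent forms $\lambda_1,\lambda_2$. The flats $F_{\lambda_1}$ and $F_{\lambda_2}$ meet in dimension $k-2$, so they span a flat $F$ of dimension $k$. Their union contains $F_{\lambda_1+\lambda_2}$. Every other $F_\lambda$ has $2\cdot2^{k-2}-2^{k-3}$ points in this union. This is more than half of $F_\lambda$, so the flat $F_\lambda\cap F$ is all of $F_\lambda$. Hence $Z=F\setminus\{y_0\}$ for some $y_0\in F$. Regard $F$ as a vector space with origin $y_0$. On $F$, each $\lambda\circ a$ is the indicator function of a hyperplane that misses the origin, and so it is linear. Therefore $a$ is linear on $F$ and zero outside $F$.

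Conversely, take a $k$-dimensional flat $F$, an origin $y_0\in F$, and a linear map $F\to\F_q^b$ whose set of weights is $S$. Its extension by zero is the product of an affine map and the indicator function of $F$, which has degree $r-3$. So the extension has degree at most $r-2$. It satisfies \eqref{eq:bij}, and its support determines $F$ and $y_0$. There are $2^\ell\gauss{\ell}{k}$ pairs $(F,y_0)$, and each contributes $B_q(k,b,S)$ maps.
\end{proof}

Next, we show that $B_q$ can express the number $\PM(G)$ of perfect matchings of a bipartite graph $G$. Repeating the coordinates of $\F_2^k$ with multiplicities $1,2,4,\dots$ is a known way to obtain a code with pairwise distinct weights \citep[see][for such codes]{SZSC19,AlNe19}. We scale this construction and perturb it according to $G$. The perturbation uses the fact that different additive codes can have the same weight function, which is also why MacWilliams' extension theorem fails for them \citep[see][]{Dysh16}.

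\begin{lemma}\label{lem:matchings}
Given a bipartite graph $G$ with $2n\ge2$ vertices, one can compute in polynomial time a specification $(k,b,S)$ and a positive integer $\Gamma$ such that $2^k$ and $b$ are polynomially bounded in $n$, $b>\max\{n,3\}$, no prime factor of $\Gamma$ exceeds $b$, and
\[
B_q(k,b,S)=\Gamma\,(q-1)^b(q-2)^{2n}\PM(G)
\]
for every power of two $q\ge2$.
\end{lemma}

\begin{proof}
Let $G=(V,E)$, $N=|V|+|E|$, and $W=2N+1$. Let $k$ be the least positive integer with $2^k>(k+2n)^5$. Then $k\ge3$ and $2^k=O(n^5)$. Let $\beta_1,\dots,\beta_k$ be the unit vectors of $\F_2^k$. For each $v\in V$ in turn, choose a vector $\xi_v\in\F_2^k$ that is not a sum of at most five vectors among the $\beta_j$ and the earlier $\xi_u$. There are at most $(k+2n)^5$ such sums, including the empty one, so exhaustive search succeeds. Any six of the resulting $k+2n$ vectors are linearly independent.

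For $uv\in E$, put $\xi_{uv}=\xi_u+\xi_v$ and $L_{uv}=\{0,\xi_u,\xi_v,\xi_{uv}\}$. Let $\Xi$ consist of all $\beta_j$, $\xi_v$, and $\xi_{uv}$. These vectors are distinct and nonzero. By six-wise independence, three of them sum to zero only if they correspond to an edge and its two ends, or to the edges of a triangle. Since $G$ is bipartite, the $L_{uv}$ are the only two-dimensional subspaces contained in $\Xi\cup\{0\}$. No subspace of dimension three is contained in this set, since some $\xi_{uv}$ would then lie in three two-dimensional ones.

Define $\mu(\beta_j)=W2^{j-1}$, $\mu(\xi_v)=\mu(\xi_{uv})=1$, and $\mu(\xi)=0$ for $\xi\notin\Xi$. Let $\chi_\xi(y)$ be the inner product $\xi\cdot y\in\F_2$, regarded as the integer $0$ or $1$. Put
\[
\rho=\sum_{\xi\ne0}\mu(\xi)\chi_\xi,\qquad S=\rho(\F_2^k),\qquad b=W(2^k-1)+N-n .
\]
Writing $\bin(y)=\sum_jy_j2^{j-1}\in\Z$, we have
\begin{equation}\label{eq:sandwich}
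W\bin(y)\le\rho(y)\le W\bin(y)+N .
\end{equation}
So $\rho$ is injective and $\max S\le b+n<2b$. As $\rho(0)=0$, the triple $(k,b,S)$ is a specification.

We first show that $S$ determines the weight function up to a change of basis. Let $a$ be counted by $B_q(k,b,S)$. There is a unique permutation $\pi$ of $\F_2^k$ with $|a(y)|=\rho(\pi(y))$ for all $y$. The function $\kappa=\bin\circ\,\pi$ is a bijection onto $\{0,\dots,2^k-1\}$ with $\kappa(0)=0$. By \eqref{eq:sandwich} and the triangle inequality,
\[
W\kappa(y+y')\le|a(y)|+|a(y')|\le W\bigl(\kappa(y)+\kappa(y')\bigr)+2N .
\]
Since $W>2N$, it follows that $\kappa(y+y')\le\kappa(y)+\kappa(y')$.

Let $\gamma_j=\pi^{-1}(\beta_j)$, so that $\kappa(\gamma_j)=2^{j-1}$. We prove by induction on $j$ that $\kappa(\sum_{i\le j}y_i\gamma_i)=\sum_{i\le j}y_i2^{i-1}$. This is clear for $j=0$. If it holds for some $j<k$, then $\kappa$ maps the span $U_j$ of $\gamma_1,\dots,\gamma_j$ bijectively onto $\{0,\dots,2^j-1\}$, and $\gamma_{j+1}\notin U_j$. On the coset $\gamma_{j+1}+U_j$, the values of $\kappa$ are distinct and at least $2^j$. Their sum is therefore at least $\sum_{u\in U_j}(2^j+\kappa(u))$. On the other hand, $\kappa(\gamma_{j+1}+u)\le2^j+\kappa(u)$ for each $u\in U_j$. So equality holds for each $u$, which completes the induction.

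For $j=k$, we get $\pi^{-1}(y)=\sum_iy_i\gamma_i$, so $\pi$ is linear. The correspondence $a\mapsto(\pi,a\circ\pi^{-1})$ now shows that
\[
B_q(k,b,S)=|\GL_k(\F_2)|\cdot R,
\]
where $R$ is the number of $\F_2$-linear maps $a\colon\F_2^k\to\F_q^b$ with $|a(y)|=\rho(y)$ for all $y$.

To determine $R$, associate with each coordinate $a_i\colon\F_2^k\to\F_q$ the subspace $L_i=(\ker a_i)^\perp$. If $a_i(y)\ne0$, then exactly half of the vectors $\xi\in L_i$ satisfy $\chi_\xi(y)=1$. Otherwise, none does. Thus
\[
|a(y)|=\sum_{i=1}^b2^{1-\dim L_i}\sum_{\xi\in L_i\setminus\{0\}}\chi_\xi(y).
\]
The functions $\chi_\xi(y)=(1-(-1)^{\xi\cdot y})/2$ with $\xi\ne0$ are linearly independent over the rationals, because distinct characters are. So $a$ is counted by $R$ if and only if
\begin{equation}\label{eq:cover}
\sum_{i:\ \xi\in L_i}2^{1-\dim L_i}=\mu(\xi)\qquad\text{for all }\xi\ne0 .
\end{equation}

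Suppose that \eqref{eq:cover} holds. Then each $L_i$ lies in $\Xi\cup\{0\}$, so it is zero, one-dimensional, or one of the $L_{uv}$. An occurrence of $\{0,\xi\}$ contributes $1$ to the equation for $\xi$. An occurrence of $L_{uv}$ contributes $1/2$ to each of the equations for $\xi_u$, $\xi_v$, and $\xi_{uv}$. By the equation for $\xi_{uv}$, the space $L_{uv}$ occurs twice or not at all. By the equations for the $\xi_v$, the edges for which it occurs form a matching $M$.

The matching determines the remaining multiplicities. The space $\{0,\beta_j\}$ occurs $W2^{j-1}$ times. The space $\{0,\xi\}$ occurs once for each of the $N-3|M|$ vectors $\xi$ that belong to an unmatched vertex or to an edge outside $M$. No other nonzero space occurs. The number of nonzero $L_i$ is therefore
\[
W(2^k-1)+2|M|+N-3|M|=b+n-|M| .
\]
As this number is at most $b$, the matching $M$ is perfect and no $L_i$ is zero.

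Conversely, every perfect matching gives a multiset of $b$ subspaces that satisfies \eqref{eq:cover}. Exactly $2n$ of them have dimension two, and the multiset can be ordered in
\[
\Gamma_0=\frac{b!}{2^n\prod_{j=1}^k(W2^{j-1})!}
\]
ways. Given $L_i$, choosing $a_i$ amounts to choosing an injective linear map $\F_2^k/L_i^\perp\to\F_q$. There are $q-1$ such maps if $\dim L_i=1$ and $(q-1)(q-2)$ if $\dim L_i=2$. Hence $R=\Gamma_0(q-1)^b(q-2)^{2n}\PM(G)$. The lemma follows with $\Gamma=|\GL_k(\F_2)|\,\Gamma_0$, whose prime factors are at most $\max\{2^k,b\}=b$.
\end{proof}

Combining the last two lemmas for several primes gives the main result.

\begin{theorem}\label{thm:hard}
For every fixed $r\ge3$, computing $A_r(m,w)$ is \#P-hard, even for $w<4\cdot2^{m-r}$.
\end{theorem}

\begin{proof}
We reduce from the following problem, which is \#P-complete by a theorem of \citet{Vali79}.\footnote{Recovering a count from its residues modulo small primes is also a step in Valiant's proof.}
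\begin{quote}
Given a bipartite graph $G$ with $n$ vertices on each side, compute $\PM(G)$.
\end{quote}
Compute $(k,b,S)$ and $\Gamma$ as in Lemma~\ref{lem:matchings}, and let $\ell=k+r-3$. The number
\[
p_0=\max\{\,b,\ 2^\ell,\ r^22^r(k+1)\,\}
\]
is polynomially bounded in $n$. By the prime number theorem for arithmetic progressions, so are the first $n$ primes $p>p_0$ with $p\equiv3\pmod8$. They can be found by trial division, and they satisfy~\eqref{eq:p}.

For each of these primes, compute the order $2h$ of $2$ modulo $p$. Let $q=2^h$ and $m_p=\ell+2hpb$, and let $w_p$ be the weight defined in \eqref{eq:w}. Since $m_p\le\ell+p^2b$, the query $(m_p,w_p)$ can be written down in polynomial time. It satisfies $w_p<4\cdot2^{m_p-r}$ by \eqref{eq:wbound}. As $q\equiv-1\pmod p$, Lemmas~\ref{lem:congruence} and~\ref{lem:matchings} give
\[
A_r(m_p,w_p)\equiv2^\ell\gauss{\ell}{k}\,\Gamma\,(-2)^b\,9^n\cdot\PM(G)\pmod p .
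\]
The coefficient of $\PM(G)$ is a nonzero integer that can be computed in polynomial time and has no prime factor greater than $p_0$. It is therefore invertible modulo $p$, and the answer to the query determines $\PM(G)$ modulo $p$. The product of the $n$ primes exceeds $n^n\ge n!\ge\PM(G)$. So the Chinese remainder theorem yields $\PM(G)$ in polynomial time.
\end{proof}

We do not claim that $A_r$ belongs to \#P, since checking the weight of a single codeword is itself a counting problem. Nevertheless, the condition for an efficient formula can be stated exactly.

\begin{corollary}
For every fixed $r\ge3$, the number $A_r(m,w)$ can be computed in time polynomial in $m$ if and only if $\mathrm{FP}=\#\mathrm{P}$.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:hard}. For the other, assume that $\mathrm{FP}=\#\mathrm{P}$. A codeword is described by its $O(m^r)$ coefficients. Its weight is a \#P function of this description and can thus be computed in polynomial time. Counting the descriptions that give weight $w$ is then a problem in \#P, and hence in FP.
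\end{proof}

\end{document}
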